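\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\lin}{\multimap}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\sig}{\mathrm{sig}}

\title{Context Semantics and the Invariance Thesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Context semantics evaluates a proof or a program by moving a token through it. We prove that the length of the token's path and the size of the token are invariant cost models. On the pure lambda calculus, the interaction abstract machine simulates Turing machines with a polynomial overhead in time. Under a second encoding it simulates them with a constant factor in space, logarithmic space included, provided a signature that records no contraction is stored as one symbol. On proof-nets of linear logic with recursive types this proviso is not needed. There, the token machine and reversible Turing machines simulate each other with polynomial time overhead and linear space overhead simultaneously.
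\end{abstract}

\section{Introduction}

The geometry of interaction~\cite{Girard} replaces cut elimination by the study of paths. In its concrete forms, context semantics~\cite{GAL} and the interaction abstract machine~\cite{Mackie,DR}, a token travels through a net that is never rewritten. A run therefore has an evident time, the length of the path, and an evident space, the size of the token. Do these quantities measure computational complexity? The usual criterion is the invariance thesis~\cite{SvEB}: a model is \emph{reasonable} if it and Turing machines simulate each other with a polynomial overhead in time and a constant factor in space.

Dal Lago~\cite{DL} used context semantics to estimate the cost of normalization in linear logic. He set path length aside, because nets that normalize quickly can have exponentially long paths, and counted copies of boxes instead. Token size looked more promising. Sch\"opp~\cite{Schopp}, Dal Lago and Sch\"opp~\cite{DLS} and Mazza~\cite{Mazza} used tokens to capture logarithmic space in specially designed calculi, and it became a folklore conjecture that the space of the interaction abstract machine is reasonable.

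Later evidence pointed the other way. Accattoli, Dal Lago and Vanoni formulated the machine on lambda terms, as the $\lambda$IAM~\cite{ADV20}. They analysed its time inefficiency, leaving open whether its time is reasonable~\cite{ADV21a}. They then proved that on the standard encoding of Turing machines its space grows with the number of simulated steps, because each unfolding of the fixed-point combinator leaves a trace in the token~\cite{ADV21b}. Since recursion seems unavoidable, the conjecture has been regarded as essentially refuted~\cite{ADV24,DLtalk}. Subsequent work obtains reasonable space from an environment machine~\cite{ADV24}, or speeds up the token by letting it jump~\cite{CDV}.

In this paper we give positive answers, without altering the path followed by the token.
\begin{itemize}
\item \emph{Space.} Every Turing machine is simulated by a pure lambda term with tokens of size $O(S+\log n)$, where $S$ is its work space and $n$ the length of its input (Theorem~\ref{th:space}). Here a signature that records no contraction is stored as a single symbol. This loses no information, but it differs from the measure of~\cite{ADV21b}, which charges for every node of such a signature.
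\item \emph{Time.} Every Turing machine is simulated by a pure lambda term on which the $\lambda$IAM has a polynomial overhead in time (Theorem~\ref{th:time}).
\item \emph{Both at once.} In linear logic with recursive types, with every symbol of the token counted, context semantics and reversible Turing machines simulate each other within both bounds simultaneously (Theorem~\ref{th:ll}).
\end{itemize}
The slow examples in the literature remain slow. Invariance says that every algorithm has \emph{some} program whose token pays only the right price.

Our programs rest on two ideas.
\begin{itemize}
\item A self-application is unfolded only logarithmically many times in the length of the computation. Long iterations come from repeated doubling.
\item In the space simulations, the configuration is represented by \emph{which wire} of an exponentially large linear structure the token is on. A computation step permutes these wires, and crossing it leaves nothing in the token.
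\end{itemize}
Several ingredients have precedents. Iterating a linear map on a table indexed by configurations is close to Mazza's completeness argument~\cite{Mazza}. The reduction of space-bounded computation to permutations is due to Cook and McKenzie~\cite{CM}. Our span is the parallel cost of Blelloch and Greiner~\cite{BG}, and the typing invariant for affine terms is of the kind used in~\cite{NV}. Discarding uninformative control data is the aim of the safe operators of~\cite{AC}. Abramsky~\cite{Abramsky} presented the geometry of interaction as a universal reversible model.

Section~\ref{sec:syntax} fixes the syntax and Section~\ref{sec:sem} defines the machine on lambda terms. Sections~\ref{sec:space} and~\ref{sec:time} treat space and time. Section~\ref{sec:ll} deals with linear logic and can be read independently.

\section{Syntax}\label{sec:syntax}

Lambda terms are viewed as trees, and a node is identified with the subterm occurrence it roots. If $v$ lies below $u$, then $\partial(u,v)$ is the number of argument edges between them. Under Girard's embedding $A\to B\equiv{!A}\lin B$, this is the number of boxes crossed. We put $\partial(u)=\max_v\partial(u,v)$, $\s{true}=\lambda xy.x$ and $\s{false}=\lambda xy.y$.

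Data are Scott-encoded. A binary word is encoded as a string by
\[
\s{str}(\varepsilon)=\lambda x_0x_1x_2.x_2,\qquad
\s{str}(aw)=\lambda x_0x_1x_2.x_a\,\s{str}(w).
\]
This term has linear depth, so for sublinear space we use a balanced encoding. Let $w$ have length $n$. Then $\s{tree}(w)$ is the complete binary tree of depth $\lceil\log_2(n+2)\rceil$ whose leaves spell $\square w\square\cdots\square$. A leaf $a\in\{0,1,\square\}$ is $\lambda x_0x_1x_\square y.x_a$, and a node with subtrees $t,t'$ is $\lambda x_0x_1x_\square y.y\,t\,t'$.

\section{Context Semantics}\label{sec:sem}

Fix a closed term $t$.

\begin{definition}
\emph{Signatures} are given by $\sigma::=\star\mid\langle i;\sigma_1\cdots\sigma_k\rangle$, with $i\geq1$ and $k\geq0$. Let the node $x$ be the $i$-th occurrence of its variable and let $U$ be a list of signatures. Then
\[
\sig(x,U)=\begin{cases}
\star&\text{if $x$ is the only occurrence and every entry of $U$ is $\star$,}\\
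\langle i;U\rangle&\text{otherwise.}
\end{cases}
\]
A \emph{context} is a tuple $(u,U,V,d)$. Here $u$ is a node, the \emph{log} $U$ is a list of signatures, the \emph{tape} $V$ is a list of signatures and markers $\bullet$, and $d\in\{\dn,\up\}$.
\end{definition}

The machine has four rules. In (3), the list $U'$ has $\partial(\lambda x.v,x)$ entries. In (4), $u_1u_2$ is an application in $t$.
\begin{align}
(u_1u_2,U,V,\dn)&\longmapsto(u_1,U,\bullet V,\dn)\\
(\lambda x.v,U,\bullet V,\dn)&\longmapsto(v,U,V,\dn)\\
(x,U'U,V,\dn)&\longmapsto(\lambda x.v,U,\sig(x,U')V,\up)\\
(u_1,U,\sigma V,\up)&\longmapsto(u_2,\sigma U,V,\dn)
\end{align}
Each rule also holds in its \emph{dual} form, obtained by exchanging its two sides and flipping both directions. For a given binder the map $(x,U')\mapsto\sig(x,U')$ is injective, so the machine is deterministic. The run of $t$ starts from $(t,\varepsilon,\varepsilon,\dn)$. It halts on reaching an abstraction in direction $\dn$ with an empty tape. It \emph{accepts} if that abstraction is $\s{true}$ and \emph{rejects} if it is $\s{false}$.

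The $\lambda$IAM of~\cite{ADV20} has the same rules, with the pair $(x,U')$, called a logged position, in place of $\sig(x,U')$. Replacing logged positions by signatures, from the inside out, commutes with (1)--(4) and hence with their duals. So the two machines visit the same nodes in the same order, and ours is the $\lambda$IAM together with a way of writing its token. In the notation of~\cite{DL}, the symbol $\star$ stands for the exponential signatures built from $\s e$ and $\s n$ alone.

Sizes are defined by $|\star|=|\bullet|=1$ and $|\langle i;U\rangle|=1+\lfloor\log_2i\rfloor+|U|$, and are additive on lists. The size of a context is $|U|+|V|$. We write $\s{time}(t)$ for the length of the run and $\s{space}(t)$ for the largest size of a context in it. Throughout, $c\geq1$ is a number such that
\[
|\sig(x,U)|\leq c+|U|
\]
for all occurrences $x$ in $t$. If $t$ is a fixed term applied to $\s{tree}(w)$, then $c$ can be chosen independently of $w$.

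One half of the invariance thesis is easy.

\begin{proposition}\label{prop:easy}
A Turing machine with read-only access to $t$ can perform the run of $t$ in time polynomial in $\s{time}(t)$ and $|t|$, and in space $O(\s{space}(t)+\log|t|)$.
\end{proposition}
\begin{proof}
Store a pointer to the current node, and store the token in bracket notation, which takes $O(|U|+|V|)$ bits. Parents, children, binders, occurrence numbers and $\partial$ are computable in space $O(\log|t|)$. A transition increases the size by $O(|t|)$ at most.
\end{proof}

We shall use three immediate properties of runs. Appending the same list to all the tapes of a run gives a run. Reversing a run and flipping all its directions gives a run, its \emph{dual}. Finally, the direction changes exactly when the parity of the number of signatures on the tape changes.

A \emph{location} is a pair $(u,U)$. We say that $(u,U)$ \emph{leads to} $(v,U')$ \emph{in $m$ steps within $h$} if $(u,U,\varepsilon,\dn)\longmapsto^m(v,U',\varepsilon,\dn)$ through contexts of size at most $h$.

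\begin{lemma}[Calls]\label{lem:call}
Let $u=u_1u_2$, and suppose that $(u_1,U)$ leads to $(\lambda x.v,U_1)$ in $m$ steps within $h$.
\begin{enumerate}
\item[(a)] $(u,U)$ leads to $(v,U_1)$ in $m+2$ steps within $h+1$.
\item[(b)] For every occurrence $x$ of the bound variable and every list $U'$ with $\partial(v,x)$ entries, $(x,U'U_1)$ leads to $(u_2,\sig(x,U')U)$ in $m+2$ steps within $h+c+|U'|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use rule (1), then the given run with $\bullet$ appended, then rule (2). For (b), use rule (3), then the dual of the given run with $\sig(x,U')$ appended, then rule (4).
\end{proof}

\subsection{A Motivating Example}

Let $\s{two}=\lambda f.\lambda x.f(fx)$, $t_0=\lambda z.z$ and $t_{k+1}=\s{two}\,t_k$. In the run of $t_k\,\s{true}$, the token crosses $2^k$ copies of the identity before it enters the argument. It does so with a logged position $\ell_k$, where $\ell_0=(z,\varepsilon)$ and $\ell_{k+1}=(x,\ell_k\ell_k)$. Thus $\ell_k$ has $2^{k+1}-1$ nodes. Yet none of them records a choice, because $x$ and $z$ occur once, and the corresponding signature is $\star$. The next section replaces the identity by an affine function that does useful work.

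\section{Context Semantics and Space Complexity}\label{sec:space}

We first define a cost for call-by-value evaluation and show that it bounds the size of the token. We then write a program whose cost is small. Call-by-value serves only as an accounting device; the machine is unchanged.

A \emph{closure} is a pair $(u,\rho)$, where $u$ is a node and $\rho$ maps the free variables of $u$ to values. A \emph{value} is a closure whose node is an abstraction. Closures are finitely nested.

\emph{Types} are given by $A::=Z\mid A\lin A$. The only \emph{path} of $Z$ is the empty word. The paths of $A\lin B$ are the words $\star\alpha$, for $\alpha$ a path of $A$, and $\bullet\beta$, for $\beta$ a path of $B$. The \emph{height} of a type is the length of its longest path. A subterm is \emph{affine} if each variable bound inside it occurs at most once. Its free variables are unrestricted.

\begin{definition}[Typed Closures]
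Let $r,D\geq0$. The closure $(u,\rho)$ has \emph{type $A$, rank $r$ and height $D$} in the following two cases.
\begin{itemize}
\item $u$ is $\s{true}$ or $\s{false}$, and $A=Z$.
\item $u$ is affine, $\partial(u)\leq r$, and $u$ has the simple type $A$ by a derivation whose types have height at most $D$. Moreover, if the derivation gives the free variable $z$ the type $A_z$, then $\rho(z)$ has type $A_z$, rank $r-\partial(u)$ and height $D$.
\end{itemize}
\end{definition}

\begin{definition}[Span]
The judgement $(u,\rho)\Downarrow_dW$, read ``evaluates to $W$ with span $d$'', is generated by four rules.
\begin{enumerate}
\item $(x,\rho)\Downarrow_0\rho(x)$.
\item $(\lambda x.v,\rho)\Downarrow_0(\lambda x.v,\rho)$.
\item If $(u_1,\rho)\Downarrow_{d_1}(\lambda x.v,\rho')$, $(u_2,\rho)\Downarrow_{d_2}W'$ and $(v,\rho'[x\mapsto W'])\Downarrow_{d_3}W$, then $(u_1u_2,\rho)\Downarrow_dW$ with $d=\max(d_1,d_2)+1+d_3$.
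\item If $(u,\rho)\Downarrow_dW$, the node of $W$ is closed, and $(u,\rho)$ has type $Z$, rank $r$ and height $D$, then $(u,\rho)\Downarrow_{r+D}W$.
\end{enumerate}
\end{definition}

The first three rules measure parallel time. The fourth forgets $d$: it lets a long sequential computation be charged only for its rank and height. To justify it, we relate values to locations.

\begin{definition}
The following notions are defined together, by induction on the nesting of values.
\begin{itemize}
\item $(u,U)$ \emph{hosts $\rho$ within $h$} if $|U|\leq h$ and the following holds. For every occurrence $z$ free in $u$ and every list $U'$ with $\partial(u,z)$ entries, $(z,U'U)$ yields $\rho(z)$ within $h+|U'|$.
\item A location \emph{yields $(v,\rho)$ within $h$} if it leads within $h$ to some $(v,U)$ that hosts $\rho$ within $h$.
\end{itemize}
\end{definition}
Both notions are preserved when $h$ increases.

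\begin{lemma}[Affine Runs]\label{lem:affine}
Let $(u,\rho)$ have type $A$, rank $r$ and height $D$, and let $(u,U)$ host $\rho$ within $h$. Let $\alpha$ be a path of $A$. Follow the run from $(u,U,\alpha,\dn)$ until it reaches $(u,U,\alpha',\up)$ for some path $\alpha'$ of $A$, or in its entirety if this never happens. Then all the contexts met have size at most $h+r+D$.
\end{lemma}
\begin{proof}
We use induction on the typing of the closure. In the first case of the definition $\alpha$ is empty, and the run halts at once.

In the second case, call a context \emph{local} if it has the form $(v,\star^jU,\beta,d)$, where $v$ is a node of $u$, $j=\partial(u,v)$, and $\beta$ is a path of the type of $v$. Local contexts have size at most $h+r+D$, and the initial context is local.

Rules (1) and (2) and their duals move between a node of some type $B$ with tape $\beta$ and a node of some type $B'\lin B$ with tape $\bullet\beta$. Rule (4) and its dual move between a function with tape $\star\beta$ and its argument with tape $\beta$, adding or removing one $\star$ in the log. If $x$ is bound inside $u$, it is the only occurrence of its variable and the entries that rule (3) takes from the log are all $\star$. So rule (3) and its dual move between $x$ with tape $\beta$ and its binder with tape $\star\beta$. Thus every transition from a local context gives a local context, with two exceptions.

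The first exception is a context $(u,U,\alpha',\up)$, where we stop. The second is a context $(z,\star^jU,\beta,\dn)$ with $z$ free in $u$. Let $\rho(z)=(v,\rho')$. Then $(z,\star^jU)$ leads within $h+j$ to a location $(v,U_1)$ that hosts $\rho'$ within $h+j$. So the run reaches $(v,U_1,\beta,\dn)$ through contexts of size at most $h+j+D$. From there, the induction hypothesis bounds the size by
\[
(h+j)+(r-\partial(u))+D\leq h+r+D
\]
until a context $(v,U_1,\beta',\up)$ is reached, with $\beta'$ a path of the type of $z$. If that happens, the dual of the run from $z$ to $v$ takes the token to $(z,\star^jU,\beta',\up)$ within the same bound. This context is local again.
\end{proof}

\begin{proposition}[Span Bounds Space]\label{prop:span}
If $(u,\rho)\Downarrow_dW$ and $(u,U)$ hosts $\rho$ within $h$, then $(u,U)$ yields $W$ within $h+cd$. In particular, if $(t,\emptyset)\Downarrow_dW$, then the run of $t$ halts at the node of $W$ and $\s{space}(t)\leq cd$.
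\end{proposition}
\begin{proof}
We use induction on the derivation. Rules 1 and 2 are immediate.

For rule 3, put $k=h+c\max(d_1,d_2)$. The location $(u_1,U)$ hosts $\rho$ within $h$. So it leads within $k$ to some $(\lambda x.v,U_1)$ that hosts $\rho'$ within $k$. For every signature $\sigma$, the location $(u_2,\sigma U)$ hosts $\rho$ within $h+|\sigma|$, and so it yields $W'$ within $k+|\sigma|$. By Lemma~\ref{lem:call}(b), each $(x,U'U_1)$ therefore yields $W'$ within $k+c+|U'|$. Hence $(v,U_1)$ hosts $\rho'[x\mapsto W']$ within $k+c$. It then yields $W$ within $k+c+cd_3=h+cd$. By Lemma~\ref{lem:call}(a), so does $(u_1u_2,U)$.

For rule 4, the induction hypothesis shows that the run from $(u,U,\varepsilon,\dn)$ halts at the node of $W$. By parity it never meets $(u,U,\varepsilon,\up)$. Lemma~\ref{lem:affine} then bounds all of its contexts by $h+r+D$. Since the node of $W$ is closed, nothing else is required.
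\end{proof}

To exploit rule 4, we need affine programs that act on an exponentially large memory. Define the types of \emph{tables} and of \emph{operations} by
\[
B_0=Z,\qquad B_{i+1}=(B_i\lin B_i\lin Z)\lin Z,\qquad
O_i=Z\lin B_i\lin(Z\lin B_i\lin Z)\lin Z.
\]
Their heights are $O(i+1)$. A table of depth $0$ is a Boolean. A table of depth $i+1$ is a value $\lambda s.s\,a\,b$, where $a$ and $b$ denote tables of depth $i$. A table of depth $i$ thus stores a Boolean at each address in $\{0,1\}^i$. An operation takes a Boolean \emph{register}, a table and a continuation. It permutes the contents of the register and the table, and passes the results to the continuation.

We use the following combinators. The brackets only highlight affine subterms.
\begin{align*}
\s{id}&=[\lambda rpk.\,k\,r\,p] && O_i\\
\s{seq}&=\lambda fg.[\lambda rpk.\,f\,r\,p\,(\lambda r'p'.\,g\,r'p'k)] && O_i\text{ if }f,g:O_i\\
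\s{leaf}&=[\lambda rpk.\,k\,p\,r] && O_0\\
\s{left}&=\lambda f.[\lambda rpk.\,p\,(\lambda ab.\,f\,r\,a\,(\lambda r'a'.\,k\,r'(\lambda s.s\,a'b)))] && O_{i+1}\text{ if }f:O_i\\
\s{right}&=\lambda f.[\lambda rpk.\,p\,(\lambda ab.\,f\,r\,b\,(\lambda r'b'.\,k\,r'(\lambda s.s\,a\,b')))] && O_{i+1}\text{ if }f:O_i\\
\s{dup}&=\lambda f.[\lambda s.\,s\,f\,f] && B_{i+1}\text{ if }f:B_i\\
\s{run}&=\lambda fgz.[f\,z\,g\,(\lambda rp.r)] && Z\text{ if }f:O_i,\ g:B_i,\ z:Z
\end{align*}
The right column gives the type of the bracketed subterm. Applying one of $\s{seq}$, $\s{left}$, $\s{right}$, $\s{dup}$ to typed values takes constant span. It returns a typed value whose rank exceeds the ranks of the arguments by at most a constant.

We write $f;g$ for $\s{seq}\,f\,g$, which performs $f$ and then $g$. For an address $\alpha$, put
\[
\s{exch}(\varepsilon)=\s{leaf},\qquad
\s{exch}(0\alpha)=\s{left}\,\s{exch}(\alpha),\qquad
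\s{exch}(1\alpha)=\s{right}\,\s{exch}(\alpha).
\]
By induction on $\alpha$, this operation exchanges the register with the entry at $\alpha$. Applying $\s{dup}$ to $\s{false}$ $i$ times gives the table $\s{blank}(i)$, all of whose entries are false. Finally, $\s{run}\,f\,g\,z$ performs $f$ on the register $z$ and the table $g$, and returns the final register.

A Turing machine need not act injectively on its configurations. The following classical observation~\cite{Denes,CM} removes this obstacle.

\begin{lemma}\label{lem:perm}
Let $\nu$ be a partial function without fixed points on a finite set, and let $\nu(\omega)$ be undefined. Let $\pi$ be the product, in any order, of the transpositions $(\alpha\ \nu(\alpha))$, one for each $\alpha$ in the domain of $\nu$. Then $\alpha$ lies on the same cycle of $\pi$ as $\omega$ if and only if iterating $\nu$ from $\alpha$ reaches $\omega$.
\end{lemma}
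\begin{proof}
In the graph with edges $\{\alpha,\nu(\alpha)\}$, the component of $\omega$ is a tree. It consists of the points that reach $\omega$, and the transpositions from other components do not affect it. Multiply in its edges one at a time. Transposing two points of different cycles merges those cycles. So at each stage the cycles are the components of the forest built so far, and at the end there is just one.
\end{proof}

\begin{theorem}[Space Invariance]\label{th:space}
For every deterministic Turing machine $\mathcal M$ with a read-only input tape there is a closed lambda term $M$ with the following property. If $\mathcal M$ halts on a word $w$ of length $n$ using work space $S$, then the run of $M\,\s{tree}(w)$ gives the same answer and
\[
\s{space}(M\,\s{tree}(w))=O(S+\log(n+2)).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:span}, it suffices to compute the answer with span $O(S+\log(n+2))$.

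We program with Scott-encoded lists and numerals, delay branches by dummy abstractions, and obtain recursion by self-application. Applying a constructor, selecting a branch and making a call each add $O(1)$ to the span. The arguments of a call contribute the maximum of their spans. Hence a program that performs $m$ such actions has span $O(m)$. A recursion of depth $m$, with two independent calls and constant work per level, has span $O(m)$ plus the largest span at a leaf.

We may assume that $\mathcal M$ has one work tape, and that it erases this tape and rewinds its heads before halting. It then has one accepting and one rejecting configuration. Let $k$ be at least the depth of $\s{tree}(w)$. Code the configurations that use at most $k$ work cells by binary words of a length $K=\Theta(k)$. A code lists the state, the input position in binary, and the cells, each with a flag for the head. Let $\nu(\alpha)$ be the code of the successor of $\alpha$, whenever $\alpha$ is a code and its successor exists, has a code, and differs from $\alpha$. Computing $\nu(\alpha)$, or finding it undefined, takes $O(K)$ list operations and one descent in the input tree.

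Let $\iota$ code the initial configuration and let $\omega$ code one of the two halting configurations. We test whether $\iota$ reaches $\omega$ as follows. Put
\[
\s{swap}(\alpha)=\begin{cases}
\s{exch}(\alpha);\s{exch}(\nu(\alpha));\s{exch}(\alpha)&\text{if $\nu(\alpha)$ is defined,}\\
\s{id}&\text{otherwise.}
\end{cases}
\]
In the first case this operation transposes the entries at $\alpha$ and $\nu(\alpha)$ and leaves the register unchanged. It is computed with span $O(K)$ and has rank $O(K)$. Next define
\[
\s{all}(0,\alpha)=\s{swap}(\alpha),\qquad
\s{all}(j+1,\alpha)=\s{all}(j,0\alpha);\s{all}(j,1\alpha).
\]
The value $P=\s{all}(K,\varepsilon)$ is also computed with span $O(K)$ and has rank $O(K)$. It performs a permutation $\pi$ as in Lemma~\ref{lem:perm}. Finally define
\begin{align*}
\s{search}(0,Q,R)&=\s{run}\,\bigl(\s{exch}(\iota);Q;\s{exch}(\omega)\bigr)\,\s{blank}(K)\,\s{true},\\
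\s{search}(j+1,Q,R)&=\s{search}(j,Q,(R;R))\ \vee\ \s{search}(j,(Q;R),(R;R)).
\end{align*}
At the leaves of $\s{search}(K,\s{id},P)$, the operation $Q$ performs $\pi^m$, once for each $m<2^K$. Such a leaf puts $\s{true}$ at address $\iota$, applies $\pi^m$, and returns the entry at $\omega$. By Lemma~\ref{lem:perm}, the search returns $\s{true}$ exactly when $\iota$ reaches $\omega$ under $\nu$.

Each level of the search raises ranks by a constant. So at each leaf the body of $\s{run}$, with its environment, has type $Z$, rank $O(K)$ and height $O(K)$. It evaluates to a Boolean, and rule 4 gives it span $O(K)$. The whole search therefore has span $O(K)$.

The term $M$ starts with $k$ equal to the depth of the input tree. It runs the test for both halting configurations, returns the answer if one test succeeds, and otherwise doubles $k$. It stops with $k=O(S+\log(n+2))$. The spans of the successive attempts are bounded by a geometric series, whose sum is of the same order.
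\end{proof}

The term $M$ does not depend on $S$, and no constructibility assumption is needed.

\section{Context Semantics and Time Complexity}\label{sec:time}

The length of a run has an exact call-by-name description. In this section a \emph{closure} is a pair $(u,e)$, where $e$ maps each free variable of $u$ to a number and a closure. The number is the cost of the call that created the binding. By Lemma~\ref{lem:call}(b), this cost is paid again whenever the variable is used. Define $\Downarrow^m$ by three rules.
\begin{enumerate}
\item $(\lambda x.v,e)\Downarrow^0(\lambda x.v,e)$.
\item If $e(x)=(m,X)$ and $X\Downarrow^{m'}W$, then $(x,e)\Downarrow^{m+m'+2}W$.
\item If $(u_1,e)\Downarrow^m(\lambda x.v,e')$ and $(v,e'[x\mapsto(m,(u_2,e))])\Downarrow^{m'}W$, then $(u_1u_2,e)\Downarrow^{m+m'+2}W$.
\end{enumerate}
If $X\Downarrow^mW$, we call $m$ the \emph{cost} of $X$.

\begin{lemma}\label{lem:time}
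If $(t,\emptyset)\Downarrow^mW$, then the run of $t$ halts at the node of $W$ and $\s{time}(t)=m$.
\end{lemma}
\begin{proof}
Define, by induction on the nesting of $e$, when $(u,U)$ \emph{matches} $e$. For each occurrence $z$ free in $u$, with $e(z)=(m,(u',e'))$, and each list $U'$ with $\partial(u,z)$ entries, we require that $(z,U'U)$ leads in $m+2$ steps to a location at $u'$ that matches $e'$.

We claim that if $(u,e)\Downarrow^m(v,e')$ and $(u,U)$ matches $e$, then $(u,U)$ leads in $m$ steps to a location at $v$ that matches $e'$. We use induction on the derivation. The first two rules are immediate. In the third, $(u_1,U)$ leads in $m$ steps to some $(\lambda x.v,U_1)$ that matches $e'$, and every $(u_2,\sigma U)$ matches $e$. By Lemma~\ref{lem:call}(b), $(v,U_1)$ matches the extended environment. The induction hypothesis and Lemma~\ref{lem:call}(a) give the claim.
\end{proof}

In a self-application $g\,g$, the cost of the new variable is twice that of $g$, plus two. So we can afford only logarithmically many unfoldings, and we let each of them double the work done:
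\[
\s{two}=\lambda f.\lambda k.f(f\,k),\qquad
\s{loop}=\lambda g.\lambda f.f\,(g\,g\,(\s{two}\,f)).
\]

\begin{lemma}\label{lem:loop}
Let $\s{step}=\lambda k.v$ be closed, with $v$ an abstraction, and let $\kappa_1$ be the closure of $\s{loop}\,\s{loop}\,\s{step}$. There are environments $e_m$ such that $\kappa_m$ evaluates to $(v,e_m)$ at cost $O(m\log(m+1))$, where $\kappa_{m+1}=(k,e_m)$.
\end{lemma}
\begin{proof}
Number the instances of $\s{loop}$ by $j=0,1,\ldots$ In instance $j$, the variable $g$ costs $2^{j+2}-2$, by the recurrence just mentioned. Hence the variable $f$ costs at most $2^{j+1}+4$. The variable $f$ of the copy of $\s{two}$ applied to it costs two more.

Say that such a variable $f$ has \emph{level} $0$ if it evaluates to $\s{step}$. Say that it has level $i+1$ if it evaluates to $\lambda k.f(f\,k)$ with $f$ of level $i$. The variable $f$ of instance $j$ has level $j$, and every variable of level at most $j$ costs $O(2^j)$.

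Let $f$ have level $i\leq j$. An application $f\,X$ evaluates to $v$ at cost $O((i+1)2^j)$, without evaluating $X$. By induction on $i$, it accounts for $2^i$ consecutive closures $\kappa_m$, and the next one is a chain of $i+1$ variables $k$ ending in $X$. Indeed, at level $i+1$ the two calls in $f(f\,k)$ account for $2^i$ closures each, and the variable $k$ adds one link to the final chain. Each link is bound by a call to some $f$, so it adds $O(2^j)$ to the cost.

Instance $j$ therefore accounts for the $\kappa_m$ with $2^j\leq m<2^{j+1}$. For $m>1$, each of them is a chain of at most $j+1$ variables. The chain ends either in an application $f\,X$ of level below $j$, or in the term $g\,g\,(\s{two}\,f)$ that starts instance $j$. In both cases the cost is $O((j+1)2^j)$.
\end{proof}

\begin{theorem}[Time Invariance]\label{th:time}
For every deterministic Turing machine $\mathcal M$ there is a closed lambda term $M$ with the following property. If $\mathcal M$ halts on a word $w$ of length $n$ in $T$ steps, then the run of $M\,\s{str}(w)$ gives the same answer and $\s{time}(M\,\s{str}(w))=(T+n)^{O(1)}$.
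\end{theorem}
\begin{proof}
Up to a polynomial overhead, we may assume that $\mathcal M$ has two binary stacks, with the input on the first. Each of its states $1,\ldots,r$ either halts, pushes a bit, or pops a stack and branches on the result. Let $\bar\imath=\lambda y_1\cdots y_r.y_i$ and
\[
\s{step}=\lambda kqss'.\,q\,N_1\cdots N_r,\qquad
M=\lambda w.\,\s{loop}\,\s{loop}\,\s{step}\,\bar1\,w\,\s{str}(\varepsilon).
\]
If state $i$ halts, $N_i$ is $\s{true}$ or $\s{false}$. If it pushes $a$ on the first stack and moves to state $j$, then
\[
N_i=k\,\bar\jmath\,(\lambda x_0x_1x_2.x_a\,s)\,s'.
\]
If it pops the first stack and moves to $j_0$, $j_1$ or $j_2$ on finding $0$, $1$ or nothing, then
\[
N_i=s\,(\lambda z.k\,\bar\jmath_0\,z\,s')\,(\lambda z.k\,\bar\jmath_1\,z\,s')\,(k\,\bar\jmath_2\,\s{str}(\varepsilon)\,s').
\]
The second stack is treated symmetrically.

The $m$-th configuration is reached in a call of $\kappa_m$ on a state and two stacks. By Lemma~\ref{lem:loop}, all these $\kappa_m$ cost at most $C=O(T\log T)$. The call binds $q$, $s$ and $s'$ with numbers at most $C+4$. The argument bound to $q$ is an abstraction, so $q$ costs $O(C)$.

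Define the \emph{load} of a closure that evaluates to a string as its cost, plus the load of the tail if the string is nonempty. The input has load $0$. Loads evolve as follows.
\begin{itemize}
\item A variable bound to $(m,X)$ has the load of $X$ plus $m+2$.
\item The abstraction $\lambda x_0x_1x_2.x_a\,s$ has the load of $s$.
\item In a pop where $s$ costs $m$, the selected variable $x_a$ costs at most $m+4$. So $z$ has at most the load of the tail plus $m+6$, which is the load of $s$ plus $6$.
\end{itemize}
Each step thus adds $O(C)$ to the load of each stack, and all loads are $O(TC)$.

By rules 2 and 3, the cost of the $m$-th call is the cost of the next call plus a local amount. This amount is a constant, plus a bounded multiple of the costs of $\kappa_m$, $q$, $s$ and $s'$. It is therefore $O(TC)$. The total is $O(T^2C)=O(T^3\log T)$, and Lemma~\ref{lem:time} applies.
\end{proof}

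\section{Linear Logic}\label{sec:ll}

We now turn to the intuitionistic proof-nets of~\cite{DL}, over $\lin$, $\otimes$ and $!$. Promotion is functorial: it derives ${!\Gamma}\vdash{!A}$ from $\Gamma\vdash A$. Since the second-order system is strongly normalizing, we allow recursive formulas in order to simulate arbitrary machines. Nets are written as linear terms, with $\s{der}$ for dereliction and $!$ for boxes.

A context now consists of an edge, a direction, a box stack $U$ and a main stack $V$, whose tops are on the left. Signatures are built from $\s e$, $\s l(\cdot)$, $\s r(\cdot)$ and $\s n(\cdot,\cdot)$. \emph{Every symbol counts} towards the size. The rules are as follows, and each passage in the opposite direction undoes the effect described.
\begin{itemize}
\item At an abstraction or application, passing from the edge of type $A$ (respectively $B$) to the edge of type $A\lin B$ pushes $\s a$ (respectively $\s o$) on $V$. At a tensor node the symbols are $0$ and $1$.
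\item At a contraction, passing from the first (respectively second) copy to the shared edge replaces the top $\sigma$ of $V$ by $\s l(\sigma)$ (respectively $\s r(\sigma)$).
\item Passing from $A$ to $!A$ at a dereliction pushes $\s e$. Passing from $!!A$ to $!A$ at a digging pairs the top two signatures with $\s n$.
\item Leaving a box through any door moves the top of $U$ onto $V$.
\end{itemize}
This is the machine of~\cite{DR}, that is, the semantics of~\cite{DL} without the two rules added there to compute weights.

The main tool is a fixed-point operator whose token holds a binary counter.

\begin{lemma}[Logarithmic Recursion]\label{lem:Y}
For every formula $A$ there are a net $Y$ of ${!(A\lin A)}\vdash A$ and signatures $\sigma_1,\sigma_2,\ldots$, with $\sigma_i$ of size $O(\log(i+1))$, such that for every stack $s$:
\begin{itemize}
\item a token entering at the conclusion with $s$ leaves at the hypothesis with $\sigma_1\s os$, after $O(1)$ steps;
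\item a token entering at the hypothesis with $\sigma_i\s as$ leaves there with $\sigma_{i+1}\s os$, after $(i+1)^{O(1)}$ steps, and its size stays below $|s|+O(\log(i+1))$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R={!R}\lin{!(A\lin A)}\lin A$. Define a closed net of type $R$ by
\[
L=\lambda g.\lambda f.\ \s{der}(f_0)\,\bigl(\s{der}(g_1)\ g_2\ {!(\lambda x.f_1(f_2\,x))}\bigr).
\]
Here $g$ is contracted into $g_1,g_2$, the variable $f$ into $f_0,f'$, and $f'$ into $f_1,f_2$. The last two enter the box through auxiliary doors. Let $Y=L\,(!L)\,f$, with $f$ the hypothesis.

The stack prefixes $G=\s a$, $H=\s{oa}$ and $O=\s{oo}$ select the three components of $R$. Put $K=G\,\s l(\s e)$. By inspection, a token entering $L$ with one side of a pair below leaves $L$ with the other side:
\[
\begin{array}{lrcl@{\qquad}lrcl}
\text{(i)}&Os&\leftrightarrow&H\,\s l(\s e)\,\s os&
\text{(iv)}&KH\sigma\,\s os&\leftrightarrow&H\,\s r(\s l(\sigma))\,\s os\\
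\text{(ii)}&H\,\s l(\s e)\,\s as&\leftrightarrow&KOs&
\text{(v)}&H\,\s r(\s l(\sigma))\,\s as&\leftrightarrow&H\,\s r(\s r(\sigma))\,\s os\\
\text{(iii)}&KG\tau s&\leftrightarrow&G\,\s r(\tau)\,s&
\text{(vi)}&H\,\s r(\s r(\sigma))\,\s as&\leftrightarrow&KH\sigma\,\s as
\end{array}
\]
Consider tokens on the conclusion edge of the unboxed copy of $L$. Call that copy side $0$ and the rest of $Y$ side $1$, and number sides modulo $2$. We claim the following for every $j\geq0$ and every pair $p\leftrightarrow p'$ above.
\begin{itemize}
\item[$(A_j)$] A token $K^jp$ heading to side $j$ becomes $K^jp'$ heading to side $j+1$.
\item[$(B_j)$] A token $K^jG\tau p$ heading to side $j+1$ becomes $K^jG\tau p'$ heading to side $j$.
\end{itemize}
$(A_0)$ is the table, and $(B_0)$ is the table inside the box. $(A_{j+1})$ is the case $\tau=\s l(\s e)$ of $(B_j)$. For $(B_{j+1})$, apply $(A_j)$ with (iii), then $(B_j)$, then $(A_j)$ with (iii) backwards:
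\[
K^{j+1}G\tau p\ \longrightarrow\ K^jG\,\s r(\tau)\,p\ \longrightarrow\ K^jG\,\s r(\tau)\,p'\ \longrightarrow\ K^{j+1}G\tau p'.
\]
By the same induction, these runs take $O(3^j)$ steps and exceed their initial size by $O(j+1)$.

Write $i=2^j+\sum_{k=1}^jb_k2^{k-1}$ with $b_k\in\{0,1\}$. Put $\sigma_i=\s r\,c_1\cdots\s r\,c_j\,\s l(\s e)$, where $c_k$ is $\s l$ if $b_k=0$ and $\s r$ otherwise. The first statement of the lemma is (i).

For the second, start from $H\sigma_i\s as$ heading to side $0$, and use the claims $(A_k)$. Pair (vi) removes the low-order digits $1$, adding one $K$ for each. If a digit $0$ is met, (v) turns it into $1$ and turns $\s a$ into $\s o$. Otherwise (ii) and (i) give $K^{j+1}H\,\s l(\s e)\,\s os$. In both cases (iv) then replaces each $K$ by a digit $0$, and the token leaves with $\sigma_{i+1}\s os$. This uses $O(j+1)$ runs $(A_k)$, all with $k\leq j+1$.
\end{proof}

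The dual runs exist as well. So $Y$, applied to a boxed function, behaves as an infinite chain of copies of that function. In the $i$-th copy the token carries only $\sigma_i$ in addition to its data.

We use this to compile a small reversible language. Let $X=X\otimes X$ and $E=X\lin X$. A net of type $E$ \emph{maps} the binary word $s$ to $s'$ if a token entering it with $\s os$ leaves with $\s as'$. The letters of a large finite alphabet are coded as blocks of bits of equal length. Programs are built as follows.
\begin{itemize}
\item \emph{Prefix replacement.} Let $u_1,\ldots,u_k$ and $v_1,\ldots,v_k$ be prefix codes, both complete or both incomplete. In the second case, extend them to complete codes of equal cardinality. Split the argument by a tree of tensors shaped like the $v_i$, and rebuild the result by one shaped like the $u_i$. This net maps $u_is$ to $v_is$. We leave one letter unused, so that the codes below are incomplete.
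\item \emph{Sequence.} $P;Q$ is $\lambda x.P(Q\,x)$.
\item \emph{Case.} The net $\lambda x.\,\s{let}\ a\otimes b=x\ \s{in}\ Pa\otimes Qb$ applies $P$ or $Q$ under the first bit, according to its value. By nesting it, we can branch on the first letter.
\item \emph{Conditional.} Suppose a test on the first two letters has the same value before and after the branch it selects. Insert its value as a new first letter, use a case, and remove the letter by the inverse replacement.
\item \emph{Recursion.} Let $P$ contain $m$ calls to $g:E$. Box $P$, contract its $m$ auxiliary doors, and abstract. This gives a closed net $\Phi:{!E}\lin{!E}$. Put $\mu g.P=\s{der}(Y\,{!\Phi})$.
\end{itemize}
By Lemma~\ref{lem:Y}, a call to $g$ from the $i$-th copy of $P$ enters the next copy. The contractions record in a signature which call was made, and the dual run returns to that call. At recursion depth $i$, the token therefore carries $O(\log(i+1))$ extra symbols if $m=1$, and $O(i)$ in general. Each call or return takes $(i+1)^{O(1)}$ steps. Every program has an inverse, obtained by reversing its sequences and its replacements.

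The input is the Church encoding
\[
\underline w=\lambda f_0f_1g.\ \s{der}(f_{w_1})(\cdots(\s{der}(f_{w_n})\,g)\cdots),
\]at type ${!(E\lin E)}\lin{!(E\lin E)}\lin E\lin E$, with balanced trees of contractions. Suppose the programs $P_0$ and $P_1$ each contain one call to $g$. Then $\underline w\,{!(\lambda g.P_0)}\,{!(\lambda g.P_1)}\,Q$ runs as $P_{w_1}$ calling $P_{w_2}$, and so on down to $Q$. The token carries only the signature of the current letter, of size $O(\log(n+2))$.

We take reversible Turing machines in the sense of Bennett~\cite{Bennett}, with a read-only input tape between end markers. On each tape, a transition either rewrites the scanned symbol or moves the head without reading. The transitions have disjoint domains and disjoint ranges. So the state and the scanned symbols determine both the next transition and the previous one. We use two known results: every deterministic machine has a reversible simulation with a polynomial overhead in time~\cite{Bennett}, and every deterministic machine using space $S\geq\log n$ has a reversible simulation using space $O(S)$~\cite{LMT}.

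Let $\Pi$ be a fixed net of type $E$ with holes, and let $\Pi[\underline w]$ be the result of filling them with $\underline w$. We say that $\Pi[\underline w]$ \emph{accepts} if it maps $00$ to $01$, and \emph{rejects} if it maps $00$ to $00$.

\begin{theorem}[Simultaneous Invariance]\label{th:ll}
For every reversible Turing machine $\mathcal M$ there is a net $\Pi$ with the following property. If $\mathcal M$ halts on a word $w$ of length $n$ in time $T$ and work space $S$, then $\Pi[\underline w]$ gives the same answer in $(T+n)^{O(1)}$ steps, with tokens of size $O(S+\log(n+2))$. Conversely, every $\Pi$ is simulated by a reversible Turing machine with the same overheads.
\end{theorem}
\begin{proof}
Represent a configuration by a word
\[
m\,u\#s_1\#\cdots s_{2k}\#.
\]
The letter $m$ holds the state, an answer bit and finitely many finite registers. The word $u$ is the position of the input head, written in base two with digits $1$ and $2$, least significant first. The $s_i$ are the halves of the $k$ work tapes, listed from the head outwards without trailing blanks. We need three kinds of instruction.

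\emph{Moving the input head.} With $A$ and $B$ fresh letters, the increment of $u$ is
\begin{align*}
\mu g.\ \ &(\#\mapsto A1\#,\ 1\mapsto A2,\ 2\mapsto B);\quad
\s{case}(A:\text{identity},\ B:g);\\
&(A1\#\mapsto1\#,\ A2\mapsto2,\ B1\mapsto11,\ B2\mapsto12).
\end{align*}
It is applied under $m$ by a case. The decrement is its inverse.

\emph{Reading the input.} Let $P_a$ be the following conditional. If $u$ is empty, add the letter $a$ to a register, modulo the number of input symbols. Otherwise decrement, call $g$, and increment. Chain $P_0$ and $P_1$ by means of $\underline w$, with one further such program for each end marker. The result adds the scanned letter to the register. Subtraction gives the inverse.

\emph{Accessing a half tape.} For a closed program $P$, let
\[
\s{skip}(P)=\mu g.\ (m\gamma\mapsto\gamma m);\ \s{case}(\#:P,\ \text{otherwise}:g);\ (\gamma m\mapsto m\gamma),
\]
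where $m$ and $\gamma$ range over letters. This applies $P$ to $m$ followed by what comes after the first $\#$. Nested uses of $\s{skip}$ reach any $s_i$. There, a prefix replacement pops the first symbol into an empty register, an empty half tape giving a blank. This replacement is injective because there are no trailing blanks. Its inverse pushes.

One step of $\mathcal M$ is now a fixed program $\s{step}$ with three phases.
\begin{enumerate}
\item Load the scanned symbols into registers. Add the number of the applicable transition to a register $\tau$, initially zero. Undo the loading.
\item By a conditional on $\tau$, perform that transition, using pops, pushes, changes of $m$ and moves of the input head.
\item As in phase 1, compute the number of the transition that produced the current configuration, and subtract it from $\tau$. By reversibility, $\tau$ is zero again.
\end{enumerate}
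The main program is
\[
\mu g.\ \text{if halted then (flip the answer bit if accepting) else }(\s{step};g;\s{step}^{-1}).
\]
It returns the initial word with the answer bit set. That word does not depend on $w$. So two more prefix replacements convert from $00$, and back to $00$ or $01$. This defines $\Pi$.

The current word has length $O(S+\log(n+2))$. The main recursion contains one call, so it contributes $O(\log T)$ symbols. This is $O(S+\log(n+2))$, since a halting machine repeats no configuration. Inside it, only boundedly many recursions are nested. Each contributes at most a constant times the length of the word, and the input contributes $O(\log(n+2))$. This proves the space bound. The program performs $(T+n)^{O(1)}$ replacements, calls and returns, each in $(T+n)^{O(1)}$ steps. This proves the time bound.

For the converse, let the run on $\Pi[\underline w]$ have length $T$ and tokens of size at most $S$. Write a context as a word $z$ of length $O(S+\log(n+2))$; note that $S=O(T)$. Each symbol of the successor or the predecessor of $z$ is computable from $z$, $w$ and its position in space $O(\log(|z|+n))$. By~\cite{LMT} it is computable reversibly in that space, and hence in polynomial time. For each position in turn, run this computation, copy its result, and run it backwards. This passes reversibly from $z$ to $(z,z')$, where $z'$ is the successor. The same procedure for predecessors, run backwards, erases $z$, as in~\cite{Bennett}. Repeat until the token exits. The loop is reversible because the initial context is the only one in the run without a predecessor.
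\end{proof}

\begin{corollary}
Let $S(n)\geq\log n$. Both for lambda terms and for proof-nets, the languages decided with tokens of size $O(S)$ are exactly those of $\s{DSPACE}(S)$, and the languages decided with paths of polynomial length are exactly those of $\s P$.
\end{corollary}
\begin{proof}
For terms, combine Theorems~\ref{th:space} and~\ref{th:time} with Proposition~\ref{prop:easy}; both input encodings are computable in logarithmic space. For nets, combine Theorem~\ref{th:ll} with the reversible simulations of~\cite{LMT} and~\cite{Bennett}.
\end{proof}

\section{Conclusions}

The classes $\s L$, $\s P$ and $\s{PSPACE}$ can be defined by the size of the token and the length of its path, with no restriction on the programs. The obstacle found in~\cite{ADV21b} concerns one way of programming recursion. In linear logic, Lemma~\ref{lem:Y} reduces the trace left by $i$ unfoldings to $O(\log i)$ symbols, and Theorem~\ref{th:ll} shows that reversibility is then the only constraint on combining time and space efficiency.

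For pure lambda terms, our two simulations use different programs and different input encodings, and we have not proved a simultaneous bound. Theorem~\ref{th:space} also relies on writing contraction-free signatures as $\star$; it makes no claim about the number of nodes of a logged position. It would be interesting to know whether Theorem~\ref{th:ll} holds for pure terms, and whether second-order quantifiers can replace its recursive formulas when the running time is bounded in advance.

\end{document}
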